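\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\TT{{\mathbb T}}
\def\ii{{\rm i}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On Hecke translates of the winding element modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hecke translates of the winding element of $X_0(p)$ span
a space of dimension at least $c\,p^{2/3}(\log p)^{-7/5}$ modulo every prime.
The previously known exponent was $1/6$.
\end{abstract}

\maketitle

\section{Introduction}
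For a prime $p$ let $H=H_1(X_0(p),{\rm cusps};\ZZ)$ be the group of integral
modular symbols of weight two and level $p$. It is free of rank about $p/6$
and is a module over the Hecke algebra $\TT$. The class $e=\{0,\infty\}$ of
the imaginary axis is called the winding element. The rank of $\TT e$ is one
more than the number of newforms $f$ of level $p$ with $L(f,1)\neq 0$, and by
\cite{KM}, \cite{VdK1} and \cite{IS} it is bounded below by a positive
multiple of $p$.

These analytic results say nothing about the dimension of the image of
$\TT e$ in $H\otimes\FF_\ell$ for a given prime $\ell$. Questions of this kind
became important through the work of Kamienny \cite{Kamienny} and Merel
\cite{Merel} on torsion of elliptic curves. The best lower bound known to us
is due to Parent \cite{Parent}, who proved that $T_1e,\ldots,T_Ae$ are linearly
independent modulo every prime if $A\leq c\,p^{1/6}$. A closely related
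argument of Oesterl\'e is presented in the appendix to \cite{DKSS}. In
characteristic zero VanderKam \cite{VdK2} obtained independence for
$A\leq p^{1/2-\varepsilon}$ and large $p$. The exponent $1/2$ is a natural
limit for arguments that look for an edge of the Farey tessellation used by
only one of the translates. Indeed, the first $A$ translates consist of about
$A^2$ geodesics, while $X_0(p)$ has only about $p/2$ edges. Our main result
goes past this limit, in all characteristics at once.

\smallskip
\noindent
{\bf Theorem \ref{main}.}
There is an absolute constant $c>0$ with the following property. If $p$ is a
prime and $16\,p^{1/2}\leq A\leq p^{2/3}$, then the subgroup of $H$ generated
by the $T_ne$ with $n\leq A$ contains a direct summand of $H$ of rank at least
$cA(\log p)^{-7/5}$.

\smallskip

The subgroup has at most $A$ generators, so the bound is best possible up to
the logarithmic factor. For $A=p^{2/3}$ it shows that the image of $\TT e$
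modulo any prime has dimension at least $c\,p^{2/3}(\log p)^{-7/5}$. The primes
$2$ and $p$ and the Eisenstein primes are not excluded.

As in \cite{Merel} and \cite{Parent}, we detect modular symbols by intersecting
them with closed loops. The loops used here are attached to fractions $j/v$
with $v$ of size $p/A$. In Section \ref{sec.formula} we calculate their
intersection numbers with $T_ne$ exactly for $n<2p/v$. After M\"obius inversion
the answer has two parts. One of them is linear in $n$ up to a function of
period $v$. The other is the coefficient of $q^{nv-p}$ in a weight one
Eisenstein series of level $v$, so it vanishes until $n$ passes $p/v$. That
weight one Eisenstein series govern such intersection numbers is known from
the work of Borisov and Gunnells \cite{BG}, although we will not use their
results. In Section \ref{sec.periodic} we remove the first part for many $v$
simultaneously by a single difference operator, after which the second part
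gives a unipotent triangular matrix. The order of the operator is about the sum
of the denominators $v$, and it has to be less than $p/v$. This is the source
of the exponent $2/3$.

Two natural problems remain open. One expects the dimension modulo $\ell$ to be
a positive proportion of $p$, as it is in characteristic zero, and we do not
prove this. Nor do we prove that all of $T_1e,\ldots,T_Ae$ are independent in
the above range, which is the form in which Kamienny's criterion is applied.
It would also be interesting to allow a nontrivial character. In that case the
two cusps contribute different kinds of divisor sums, and one M\"obius
inversion does not simplify both.

{\bf Notations.} The letter $p$ always denotes the level, which is prime, and
$\Gamma=\Gamma_0(p)$. The upper half-plane is denoted by $\mathcal H$. We write
$\varphi$ for the Euler function and $\tau(n)$ for the number of positive
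divisors of $n$. We use the convention $\sgn 0=0$, and for real $x$ we put
$\langle x\rangle=\frac12(\lfloor x\rfloor+\lceil x\rceil)$.

\section{Modular symbols and closed loops}\label{sec.loops}
This section fixes an explicit form of the intersection pairing between $H$ and
the loops on the open modular curve. We refer to \cite{Manin} for the basic
facts on modular symbols. The group $H$ is the largest torsion free quotient of
the abelian group with generators $\{\alpha,\beta\}$, where
$\alpha,\beta\in{\mathbb P}^1(\QQ)$, and relations
$$
\{\alpha,\beta\}+\{\beta,\delta\}+\{\delta,\alpha\}=0,\qquad
\{g\alpha,g\beta\}=\{\alpha,\beta\}\quad(g\in\Gamma).
$$
For $0<n<p$ let $\Delta_n$ be the set of matrices
\begin{equation}\label{M}
M=\begin{pmatrix}a&b\\ pc&d\end{pmatrix},\qquad
a,b,c,d\in\ZZ,\quad ad-pbc=n.
\end{equation}
Note that $d\neq0$ for all of them. The operator $T_n$ is the sum over
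$\Gamma\backslash\Delta_n$. The usual upper triangular representatives give
\begin{equation}\label{En}
T_ne=\sum_{d\mid n}E_d,\qquad\text{where}\quad
E_d=\sum_{b=0}^{d-1}\Big\{\frac bd,\infty\Big\}.
\end{equation}
Hence for $A<p$ the $E_n$ with $n\leq A$ generate the same subgroup of $H$ as
the $T_ne$ with $n\leq A$.

For distinct cusps $\alpha,\beta$ let $s_{\alpha,\beta}$ be the function on
$\mathcal H$ which is $0$ on the geodesic from $\alpha$ to $\beta$, is $1$ to
the right of it and is $-1$ to the left of it. We put $s_{\alpha,\alpha}=0$.

\begin{definition}\label{defphi}
For $\gamma\in\Gamma$ and $z\in\mathcal H$ we set
$$
\phi_\gamma\{\alpha,\beta\}=\frac12\sum_{g\in\Gamma/\pm1}
\big(s_{g\alpha,g\beta}(\gamma z)-s_{g\alpha,g\beta}(z)\big).
$$
\end{definition}

\begin{proposition}\label{phi}
This sum does not depend on $z$, and it defines a homomorphism
$\phi_\gamma:H\to\ZZ$.
\end{proposition}

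\begin{proof}
A compact subset of $\mathcal H$ meets only finitely many $\Gamma$-translates of
a geodesic joining two cusps, or of an ideal triangle with vertices at cusps.
Thus for any $z,z'$ the sum
$$
F(z,z')=\frac12\sum_{g\in\Gamma/\pm1}
\big(s_{g\alpha,g\beta}(z')-s_{g\alpha,g\beta}(z)\big)
$$
is finite. It satisfies $F(z,z')+F(z',z'')=F(z,z'')$ and
$F(\gamma z,\gamma z')=F(z,z')$, so $F(z,\gamma z)=F(z',\gamma z')$. If $z$ is
chosen off all the geodesics, each term of $F(z,\gamma z)$ is an integer.

Invariance of $\phi_\gamma\{\alpha,\beta\}$ under $\Gamma$ and antisymmetry in
$\alpha,\beta$ are clear. For distinct $\alpha,\beta,\delta$ the function
$s_{\alpha,\beta}+s_{\beta,\delta}+s_{\delta,\alpha}$ is constant outside the
closed ideal triangle with these vertices. Subtract this constant and sum over
$\Gamma/\pm1$. The result is a $\Gamma$-invariant function, so it has the same
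value at $z$ and at $\gamma z$. This is the three-term relation for
$\phi_\gamma$.
\end{proof}

For a rational matrix $M$ of positive determinant we abbreviate
$s_{M0,M\infty}$ to $s_M$, so that $s_M(z)=\sgn\Re(M^{-1}z)$. For $0<n<p$ define
$$
\Theta_n(z,z')=\frac12\sum_{M\in\Delta_n/\pm1}\big(s_M(z')-s_M(z)\big).
$$
Then $\Theta_n(z,z')+\Theta_n(z',z'')=\Theta_n(z,z'')$, and for every $z$ we have
\begin{equation}\label{phiTheta}
\phi_\gamma(T_ne)=\Theta_n(z,\gamma z).
\end{equation}
Let $w=\left(\begin{smallmatrix}0&-1\\ p&0\end{smallmatrix}\right)$ be the
Fricke matrix.

\begin{lemma}\label{fricke}
For $W\in\Gamma w$ one has $\Theta_n(Wz,Wz')=\Theta_n(z',z)$.
\end{lemma}

\begin{proof}
Since $\Theta_n$ is $\Gamma$-invariant, we may take $W=w$. The map
$M\mapsto M'=w^{-1}Mw$ permutes $\Delta_n$, and $w$ interchanges $0$ and
$\infty$. Therefore $s_M(wz)=s_{M'w^{-1}}(z)=-s_{M'}(z)$, and the claim follows
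by summation.
\end{proof}

\section{The intersection formula}\label{sec.formula}
We now evaluate $\phi_\gamma(T_ne)$ when $n$ and the lower right entry of
$\gamma$ have product less than $2p$. For $M$ as in \eqref{M} we have
$M^{-1}z=(dz-b)/(a-pcz)$, and so
\begin{equation}\label{side}
s_M(x+\ii y)=\sgn\big((dx-b)(a-pcx)-pcd\,y^2\big).
\end{equation}

\begin{definition}
Let $v\geq1$ and let $j$ be coprime to $v$. For an integer $m>0$ put
$$
\sigma_{j,v}(m)=\sum_{\substack{d\in\ZZ,\ d\mid m\\ dj\equiv1\bmod v}}\sgn d,
$$
where $d$ runs over divisors of both signs. For $m\leq0$ put
$\sigma_{j,v}(m)=0$.
\end{definition}

We treat horizontal and vertical segments separately.

\begin{lemma}\label{horizontal}
For $0<n<p$ and real $x$ one has
$\Theta_n(\ii,x+\ii)=\sum_{d\mid n}\langle dx\rangle$, where the sum is over
positive divisors.
\end{lemma}

\begin{proof}
If $c\neq0$, the geodesic from $M0$ to $M\infty$ is a semicircle of diameter
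$n/(p|cd|)<1$, and $M$ contributes nothing. If $c=0$, we choose the sign of $M$
so that $a,d>0$. By \eqref{side}, the matrices with a given $d$ contribute
$\frac12\sum_{b\in\ZZ}(\sgn(dx-b)-\sgn(-b))=\langle dx\rangle$.
\end{proof}

\begin{lemma}\label{vertical}
Suppose that $0<n<p$, $0<v<p$ and $nv<2p$, and let $j$ be coprime to $v$. Then
$$
\Theta_n\Big(\frac jv+\ii,\ \frac jv+\frac{\ii}{pv^2}\Big)=\sigma_{j,v}(nv-p).
$$
\end{lemma}

\begin{proof}
For $M\in\Delta_n$ put $r=av-pcj$ and $t=dj-bv$. Then
\begin{equation}\label{quadric}
rd+p\,tc=nv,
\end{equation}
and \eqref{side} gives $s_M(j/v+\ii y)=\sgn(rt-pcd\,v^2y^2)$. This sign does not
depend on $y>0$ unless $rt\cdot cd>0$. In the latter case $rd$ and $tc$ have the
same sign, so both are positive by \eqref{quadric}. As $nv<2p$, we get $tc=1$,
and we choose the sign of $M$ so that $t=c=1$. Then
$$
rd=nv-p>0,\qquad dj\equiv 1\bmod v.
$$
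Conversely, suppose that $nv>p$ and that $d$ is a divisor of $nv-p$, of either
sign, with $dj\equiv1\bmod v$. Then $r=(nv-p)/d$ is congruent to $-pj$ modulo
$v$. So $a=(r+pj)/v$ and $b=(dj-1)/v$ are integers, and together with $c=1$
they give the unique such matrix in $\Delta_n$ with this $d$.

For this matrix the sign changes at $y^2=r/(pdv^2)$. Since $1\leq|r|,|d|<p$, the
change occurs strictly between $y=1/(pv)$ and $y=1/v$, hence in the interior of
our segment. The value of $s_M$ is $-\sgn d$ at the top of the segment and
$\sgn r=\sgn d$ at the bottom, so $M$ contributes $\sgn d$.
\end{proof}

Now let $2\leq v<p$ and let $j$ be coprime to $v$. Choose an integer $k$ with
$pjk\equiv-1\bmod v$, and put
$$
\gamma=\begin{pmatrix}(pjk+1)/v&j\\ pk&v\end{pmatrix}\in\Gamma,\qquad
\phi_{j,v}=\phi_\gamma,\qquad
g_{j,v}(n)=\Big\langle\frac{nj}v\Big\rangle+\Big\langle\frac{nk}v\Big\rangle.
$$
The choice of $k$ will play no role. The only property of $g_{j,v}$ that we need
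is
\begin{equation}\label{quasiperiod}
g_{j,v}(n+v)=g_{j,v}(n)+j+k.
\end{equation}

\begin{proposition}\label{formula}
For $0<n<2p/v$ one has
$$
\phi_{j,v}(E_n)=g_{j,v}(n)+\sigma_{j,v}(nv-p).
$$
\end{proposition}

\begin{proof}
The matrix
$$
W=\gamma w=\begin{pmatrix}pj&-(pjk+1)/v\\ pv&-pk\end{pmatrix}
$$
sends $k/v+\ii$ to $j/v+\ii/(pv^2)$. We apply \eqref{phiTheta} with
$z=w(\ii)=\ii/p$, so that $\gamma z=W(\ii)$, and we pass from $z$ to $\gamma z$
through the points
$$
\frac{\ii}p,\qquad \ii,\qquad \frac jv+\ii,\qquad
W\Big(\frac kv+\ii\Big),\qquad W(\ii).
$$
The first step contributes $0$, by Lemma \ref{vertical} for the fraction $0/1$
and the inequality $n<p$. The second and third steps are given by Lemmas
\ref{horizontal} and \ref{vertical}. By Lemma \ref{fricke}, the fourth step
contributes $\Theta_n(\ii,k/v+\ii)$, which is again given by Lemma
\ref{horizontal}. Adding up, we find
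\begin{equation}\label{Tn}
\phi_{j,v}(T_ne)=\sum_{d\mid n}g_{j,v}(d)+\sigma_{j,v}(nv-p).
\end{equation}
Every proper divisor $d$ of $n$ satisfies $dv<p$. So the right side of
\eqref{Tn} equals $\sum_{d\mid n}(g_{j,v}(d)+\sigma_{j,v}(dv-p))$, and the
proposition follows from \eqref{En} by induction on $n$.
\end{proof}

\begin{remark}
As a check, take $p=11$, $v=3$ and $j=k=1$. For $n=1,\ldots,7$ formula
\eqref{Tn} gives $1,2,3,6,5,10,6$. These are the numbers
$\frac15(a_n+4\sum_{d\mid n}d)$, where
$\sum a_nq^n=q-2q^2-q^3+2q^4+q^5+2q^6-2q^7+\cdots$ is the newform of level $11$.
\end{remark}

\section{Removing the periodic terms}\label{sec.periodic}
The goal of this section is to extract a triangular matrix from Proposition
\ref{formula}. For an integer $v$ with $2\leq v\leq p^{1/2}$ consider the set
of integers
$$
N(v)=\Big\{\frac{p+xy}v\ :\ x,y\in\ZZ_{>0},\ x+y<v,\ xy\equiv-p\bmod v\Big\}.
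$$
Since $xy<v^2/4$, every $n\in N(v)$ satisfies
\begin{equation}\label{window}
\frac pv<n<\frac pv+\frac v4<\frac{2p}v.
\end{equation}

\begin{lemma}\label{leading}
For each $n_0\in N(v)$ there is an integer $j$ coprime to $v$ such that
$\sigma_{j,v}(nv-p)=0$ for all $n<n_0$ and $\sigma_{j,v}(n_0v-p)=1$.
\end{lemma}

\begin{proof}
Write $n_0v-p=xy$ as in the definition of $N(v)$. Then $x$ is coprime to $v$,
and we take $j$ with $jx\equiv1\bmod v$. A term of $\sigma_{j,v}(nv-p)$
corresponds to a factorization $nv-p=dr>0$ with $d\equiv x\bmod v$. Such a
factorization has $r\equiv y\bmod v$. If $d$ and $r$ are positive, then
$dr\geq xy$, with equality only for $d=x$ and $r=y$. If they are negative, then
$$
dr\geq(v-x)(v-y)=xy+v(v-x-y)>xy.
$$
Both claims follow.
\end{proof}

\begin{proposition}\label{summand}
Let $A<p$, and let $\mathcal V$ be a set of integers in $[2,p^{1/2}]$. Put
$$
L=1+\sum_{v\in\mathcal V}v,\qquad N=\bigcup_{v\in\mathcal V}N(v),
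$$
and suppose that $L<n\leq A$ for all $n\in N$. Then the subgroup generated by
the $T_ne$ with $n\leq A$ contains a direct summand of $H$ of rank $|N|$.
\end{proposition}

\begin{proof}
Consider the monic polynomial
$$
(X-1)\prod_{v\in\mathcal V}(X^v-1)=\sum_{i=0}^L\pi_iX^i,
$$
and for $n\in N$ define
$$
Z_n=\sum_{i=0}^L\pi_iE_{n-L+i}.
$$
All indices here lie between $1$ and $A$, so by \eqref{En} the $Z_n$ belong to
the subgroup in question.

Let $X$ act on sequences by the shift $n\mapsto n+1$. By \eqref{quasiperiod},
the operator $(X-1)(X^v-1)$ annihilates $g_{j,v}$. Hence for $v\in\mathcal V$
and $n<2p/v$ Proposition \ref{formula} gives
$$
\phi_{j,v}(Z_n)=\sum_{i=0}^L\pi_i\,\sigma_{j,v}\big((n-L+i)v-p\big).
$$
For each $n_0\in N$ choose $v\in\mathcal V$ with $n_0\in N(v)$, choose $j$ by
Lemma \ref{leading}, and put $\psi_{n_0}=\phi_{j,v}$. By \eqref{window} the last
formula applies to all $n\in N$ with $n\leq n_0$. As $\pi_L=1$, it shows that
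$$
\psi_{n_0}(Z_n)=0\quad\text{for }n<n_0,\qquad\psi_{n_0}(Z_{n_0})=1.
$$
The remaining entries of the matrix $(\psi_{n_0}(Z_n))_{n_0,n\in N}$ are
integers by Proposition \ref{phi}, so this matrix is invertible over $\ZZ$.
Therefore the map $\ZZ^N\to H$ given by the $Z_n$ has a left inverse.
\end{proof}

It remains to see that the sets $N(v)$ are large.

\begin{lemma}\label{products}
There is an absolute constant $v_0$ such that
$$
|N(v)|\geq\frac v{8(\log v)^{7/5}}
$$
whenever $v_0\leq v\leq p^{1/2}$ and $\varphi(v)\geq v/2$.
\end{lemma}

\begin{proof}
There are $\varphi(v)$ pairs $(x,y)$ with $0<x,y<v$ and $xy\equiv-p\bmod v$, and
either coordinate of such a pair determines the other. Call an integer $u$ with
$0<u<v$ exceptional if $\tau(u)>(\log v)^{7/10}$. By the theorem of Hardy and
Ramanujan \cite[Theorem 432]{HW}, for each $\varepsilon>0$ almost all integers
$u$ satisfy $\tau(u)<(\log u)^{\log2+\varepsilon}$. Since $\log2<7/10$, there
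are $o(v)$ exceptional integers.

We discard the pairs for which one of $x$, $y$, $v-x$, $v-y$ is exceptional. We
also discard the pairs with $x+y=v$. These satisfy $x^2\equiv p\bmod v$, so
there are at most $2\tau(v)$ of them. In total $o(v)$ pairs are discarded,
uniformly in $p$, and at least $v/4$ pairs are left when $v$ is large.

The involution $(x,y)\mapsto(v-x,v-y)$ acts on the remaining pairs and reverses
the sign of $x+y-v$. So at least $v/8$ of them have $x+y<v$. The product $xy$ of
any one of them is shared by at most
$\tau(xy)\leq\tau(x)\tau(y)\leq(\log v)^{7/5}$ pairs, which proves the lemma.
\end{proof}

\section{The Hecke module of the winding element}
We can now prove the main theorem by choosing the set $\mathcal V$. Afterwards
we translate it into statements about cusp forms.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. If $p$ is a
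prime and $16\,p^{1/2}\leq A\leq p^{2/3}$, then the subgroup of $H$ generated
by the $T_ne$ with $n\leq A$ contains a direct summand of $H$ of rank at least
$cA(\log p)^{-7/5}$.
\end{theorem}

\begin{proof}
The boundary map to the cusps shows that $\ZZ e$ is a direct summand of $H$. So
after decreasing $c$ we may assume that $p$ is large. Put
$$
V=\frac{2p}A,\qquad h=\frac{2V^3}p=\frac{16p^2}{A^3}.
$$
The bounds on $A$ give
$$
2p^{1/3}\leq V\leq\frac{p^{1/2}}8,\qquad V\leq\frac A{128},\qquad
h\geq16,\qquad \frac{V^2}h=\frac A4.
$$
The mean value of $\varphi(v)/v$ on the interval $[V,3V/2]$ tends to
$6/\pi^2>3/5$. Hence at least $V/10$ integers $v$ in this interval have
$\varphi(v)\geq v/2$. We select among them, greedily from left to right, a set
$\mathcal V$ whose elements differ by at least $h$. Each choice uses up at most
$h+1\leq2h$ candidates, so
$$
\frac V{20h}\leq|\mathcal V|\leq\frac V{2h}+1.
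$$

Let us verify the hypothesis of Proposition \ref{summand}. We have
$$
L\leq1+\frac{3V}2\Big(\frac V{2h}+1\Big)
\leq1+\frac{3A}{16}+\frac{3A}{256}<\frac A3.
$$
For $v\in\mathcal V$ the number $p/v$ lies in $[A/3,A/2]$, and $v/4<A/2$. So
\eqref{window} gives $L<n\leq A$ for all $n\in N(v)$.

If $v<v'$ are two elements of $\mathcal V$, then
$$
\frac pv-\frac p{v'}\geq\frac{4ph}{9V^2}=\frac{8V}9>\frac{v'}4.
$$
By \eqref{window}, the sets $N(v)$ and $N(v')$ are disjoint. Lemma
\ref{products} now yields
$$
|N|\geq\frac V{20h}\cdot\frac V{8(\log p)^{7/5}}=\frac A{640(\log p)^{7/5}},
$$
and Proposition \ref{summand} completes the proof.
\end{proof}

In the rest of the paper we assume $p>2^{24}$, so that $A=p^{2/3}$ is allowed,
and we write $R(p)=c\,p^{2/3}(\log p)^{-7/5}$.

\begin{corollary}\label{modl}
For every field $F$, the $T_ne$ with $n\leq p^{2/3}$ span a subspace of
$H\otimes F$ of dimension at least $R(p)$.
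\end{corollary}

\begin{proof}
A basis of a direct summand of $H$ stays independent over every field.
\end{proof}

Let $S_e$ be the lattice of cusp forms of weight two for $\Gamma_0(p)$ which
have integer Fourier coefficients and lie in the span of the newforms with
$L(f,1)\neq0$.

\begin{corollary}
For every prime $\ell$, at least $R(p)-1$ of the integers $n\leq p^{2/3}$ occur
as the order of vanishing of the $q$-expansion modulo $\ell$ of an element of
$S_e$.
\end{corollary}

\begin{proof}
Decompose $e$ in $H\otimes\CC$ into Hecke eigencomponents,
$e=e_0+\sum_fe_f$. Here $e_0\in H\otimes\QQ$ is the Eisenstein component, and
$e_f=0$ when $L(f,1)=0$. The homomorphisms $\phi:H\to\ZZ$ with $\phi(e_0)=0$ form
a direct summand of ${\rm Hom}(H,\ZZ)$ of corank one. For such $\phi$ we have
$$
\sum_{n>0}\phi(T_ne)q^n=\sum_f\phi(e_f)f\in S_e.
$$
By Corollary \ref{modl}, the truncations of these series to $n\leq p^{2/3}$ span
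a space of dimension at least $R(p)-1$ modulo $\ell$. An echelon basis of this
space gives the required orders of vanishing.
\end{proof}

Finally, let $\ell$ be an odd prime and fix an embedding
$\overline\QQ\to\overline\QQ_\ell$. Let $\mathcal O$ be the ring of integers of
a finite extension of $\QQ_\ell$ which contains all Hecke eigenvalues of level
$p$ and weight two, and let $\lambda$ be its maximal ideal. Denote by $H^+$ the
part of $H\otimes\mathcal O$ fixed by the involution $z\mapsto-\bar z$. It is a
direct summand and contains $e$. For each newform $f$ there is a surjection
$\xi_f:H^+\to\mathcal O$ on which $\TT$ acts by the eigenvalues of $f$, unique up
to a unit. The number $\xi_f(e)$ is the algebraic part $L(f,1)/\Omega_f$ of the
central value, for the period $\Omega_f$ determined by this normalization.

\begin{corollary}
There are at least $R(p)-1$ newforms $f$ of level $p$ such that either
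$L(f,1)/\Omega_f$ is a unit in $\mathcal O$, or the eigenvalues of $f$ are
congruent modulo $\lambda$ to those of another eigenform in $M_2(\Gamma_0(p))$.
\end{corollary}

\begin{proof}
Write $H^+=\bigoplus H^+_{\mathfrak m}$, the sum being over the maximal ideals of
$\TT\otimes\mathcal O$. The rank of $H^+_{\mathfrak m}$ is the number of
eigenforms in $M_2(\Gamma_0(p))$ that belong to $\mathfrak m$. The image of
$(\TT\otimes\mathcal O)e$ in $H^+/\lambda H^+$ decomposes in the same way, and
its dimension is at least $R(p)$ by Corollary \ref{modl}. Suppose that a newform
$f$ has neither of the two properties, and let $\mathfrak m$ be its maximal
ideal. Then $\xi_f$ identifies $H^+_{\mathfrak m}$ with $\mathcal O$ and sends
$e$ into $\lambda$, so $\mathfrak m$ contributes nothing to the image. Hence the
dimension is at most the number of the other eigenforms, one of which is the
Eisenstein series.
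\end{proof}

\begin{remark}
The second alternative is empty if $\ell$ does not divide the discriminant of
$\TT$. Our method does not remove it in general, since a lower bound for the
dimension of $\TT e$ modulo $\ell$ does not separate congruent eigenforms.
\end{remark}

\end{document}
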